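\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}
\newtheorem{problem}{Problem}
\crefname{problem}{Problem}{Problems}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Counting Patterns and Decidability of Arithmetic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a decidable expansion of Presburger arithmetic can define only few patterns. If the first-order theory of $\langle\nat;+,P\rangle$ is decidable, then the characteristic word of $P$ has at most $\exp(\exp(O(\sqrt{\log n\log\log n})))$ factors of length $n$. The same bound holds for every definable family of relations in every decidable expansion, and it improves to a quasi-polynomial one if the theory is decidable in elementary time. Undecidability can thus be proved by counting patterns, without knowing that any particular pattern occurs. We also show that $\langle\nat;+,P\rangle$ has an undecidable theory whenever $P$ is a set of primes, or of sums of two squares, with at least $N\exp(-(\log N)^{o(1)})$ elements below $N$ for infinitely many $N$.
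\end{abstract}

\section{Introduction}

Presburger~\cite{presburger} proved in 1929 that the additive theory of the natural numbers is decidable. Within a decade it was known that multiplication destroys decidability. The ground between these two results has since been explored mostly one predicate at a time; see the survey~\cite{bes}. Karimov, Nieuwveld, and Ouaknine~\cite{kno} recently asked for a general picture, observing that for a generic predicate nothing is known either way. We study the part of their question in which addition is present.

\begin{problem}\label{problem-1}
For which predicates $P\subseteq\nat$ and functions $u\colon\nat\to\nat$ are the first-order theories of $\langle\nat;0,1,<,+,P\rangle$ and $\langle\nat;0,1,<,+,u\rangle$ decidable?
\end{problem}

\subsection{State of the art for \Cref{problem-1}}

The decidable examples come mainly from automata~\cite{buchi,bhmv} and from quantifier elimination, as in Sem\"enov's theorem on $\langle\nat;0,1,<,+,n\mapsto2^n\rangle$~\cite{semenov}. Undecidability has traditionally been shown by defining multiplication. This works for the values of a non-linear polynomial~\cite{buchi}, for the square-free numbers~\cite{bt}, and, under Dickson's conjecture, for the primes~\cite{bjw}. Undecidability is also known for many generalised polynomials and Hardy field functions~\cite{konieczny,bk}.

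Hieronymi and Schulz~\cite{hs} handled the powers of 2 and 3 differently, by extracting every finite sequence from a bounded number of parameters. In~\cite{kno} this idea became a general framework, with applications to linear recurrence sequences and to several functions from number theory. Nieuwveld~\cite{nieuwveld} then used that framework and a theorem of Hildebrand and Maier~\cite{hm} to show unconditionally that the primes give an undecidable theory.

Each application of the framework needs a theorem, specific to the sequence at hand, from which \emph{all} patterns of some kind can be obtained. Such theorems are scarce. We show that it suffices to have \emph{many} patterns, and that far fewer than exponentially many will do.

\subsection{A counting perspective on \Cref{problem-1}}

Write $[n]=\{0,\dots,n-1\}$. Let $\Mb$ be an expansion of $\langle\nat;0,1,<,+\rangle$, and let $\varphi(\mathbf x,\mathbf y)$ be a formula in which $\mathbf y$ has length $d$. A \emph{trace} of $\varphi$ on $[n]^d$ is a set of the form
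\[
\{\mathbf b\in[n]^d\colon \Mb\models\varphi(\mathbf a,\mathbf b)\},
\]
where $\mathbf a$ is an arbitrary tuple over $\nat$. Let $\pi_\varphi(n)$ be the number of traces. For $\varphi(x,y)\coloneqq P(x+y)$ this is the \emph{factor complexity} of $P$, the number of length-$n$ factors of its characteristic word. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Mb$ be an expansion of $\langle\nat;0,1,<,+\rangle$ with a decidable first-order theory. For every formula $\varphi$ there exists $C$ such that for all $n\ge4$,
\[
\pi_\varphi(n)\le\exp\Big(\exp\big(C\sqrt{\log n\log\log n}\big)\Big).
\]
\end{theorem}

Thus $P$ has an undecidable additive theory as soon as its factor complexity exceeds $\exp(\exp((\log n)^{0.51}))$ infinitely often. This function is eventually smaller than $\exp(n^\varepsilon)$ for every $\varepsilon>0$. We know of no published bound of this kind.

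For functions, take $\varphi(x,y_1,y_2)\coloneqq u(x+y_1)<u(x+y_2)$, whose traces are the order patterns of $n$ consecutive values of $u$. The criterion of~\cite[Lemma~4]{kno}, which does not need addition, asks for all $n!$ strict patterns. With addition, any $\exp(\exp((\log n)^{0.51}))$ patterns suffice.

Some expansions are even decidable in elementary time, for instance the one by the powers of two~\cite{bcm}. For these we obtain a much smaller bound.

\begin{theorem}\label{thm:elementary}
If the first-order theory of $\Mb$ is decidable in elementary time, then for every formula $\varphi$ there exists $C$ such that $\pi_\varphi(n)\le\exp((\log n)^C)$ for all $n\ge4$.
\end{theorem}

We do not determine the exact threshold in either theorem. Decidable predicates can have factor complexity above any fixed polynomial (\Cref{ex:poly}), and we know of no superpolynomial example.

\subsection{New undecidability results for sifted sets}

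Call $P\subseteq\nat$ \emph{sifted} if there is a set $\Qcal$ of primes with the following two properties.
\begin{enumerate}
\item $\liminf_{y\to\infty}\sum_{q\in\Qcal,\ y<q\le y^2}1/q>0$.
\item For each $q\in\Qcal$ some residue class modulo $q$ contains, for every $N$, at most $1+N/q^2$ elements of $P\cap[N]$.
\end{enumerate}
The primes are sifted. So are the sums of two squares, with $\Qcal$ the primes congruent to $3$ modulo $4$. Every subset of a sifted set is sifted.

\begin{theorem}\label{thm:sifted}
If $P$ is sifted and the first-order theory of $\langle\nat;0,1,<,+,P\rangle$ is decidable, then there is $c>0$ such that $\#(P\cap[N])\le N\exp(-(\log N)^c)$ for all large $N$.
\end{theorem}

This extends the undecidability theorem of~\cite{nieuwveld} from the primes to all of their moderately dense subsets, however these are chosen. It covers every set of primes of positive upper relative density. By~\cite{chen}, it also covers the primes $p$ for which $p+2$ has at most two prime factors.

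\subsection{Our approach}

We fix a typical trace $W$ and look at where other traces differ from it. The aim is to plant differences at a few chosen places and to read a permutation from the distances between them.

The obstacle is repetition. When there are far fewer than $2^n$ traces, one piece of information may be displayed in very many positions, so a difference planted at one place reappears at many others. \Cref{prop:blocks} overcomes this. Writing $h=\log\log\pi_\varphi(n)$, it finds about $h/\log\log n$ blocks that can be varied independently, lying in nested shells around a point. One further trace acts as a mask, which lets a fixed formula ignore everything between the blocks.

Each block offers about $h$ distances of different binary orders of magnitude, and only $\log n$ orders of magnitude exist. Once $h^2/\log\log n$ is a large multiple of $\log n$, the theorem of Marcus and Tardos~\cite{mt} produces the desired permutation.

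Several ingredients come from earlier work. The passage from permutations to undecidability follows~\cite{kno}. Obtaining permutations by comparing two windows of one set is the idea of~\cite{nieuwveld}. The Marcus--Tardos theorem is used to interpret all graphs in hereditary classes of ordered structures in~\cite{tww}. Bounding a number of patterns from below by an upper-bound sieve goes back to Erd\H{o}s and Ricci; see~\cite{hm,dubbe}.

\section{Preliminaries}

Logarithms are to base 2. An \emph{interval} is a set of consecutive integers, and $J<J'$ means that $J$ lies entirely to the left of $J'$. For real $x$ and $r\ge0$, the \emph{ball} $B(x,r)$ is $\{y\in\intg\colon|y-x|\le r\}$, and its \emph{double} is $B(x,2r)$.

\subsection{Classical results}

It is undecidable whether a first-order sentence about one binary relation has a finite model~\cite{trakhtenbrot}. It cannot be decided in elementary time whether a first-order sentence about $<$ and one unary predicate holds in some finite binary word~\cite{stockmeyer}. We also need the following two theorems.

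\begin{theorem}[Marcus--Tardos~\cite{mt}]\label{thm:mt}
For every permutation $\sigma$ of $\{1,\dots,m\}$ there is $c_\sigma\ge1$ with the following property. A zero-one matrix with $M$ rows, $N$ columns and more than $c_\sigma(M+N)$ ones has ones at some positions $(a_1,j_1),\dots,(a_m,j_m)$ such that $a_1<\dots<a_m$ and $j_s<j_t\Leftrightarrow\sigma(s)<\sigma(t)$.
\end{theorem}

\begin{theorem}[Large sieve~{\cite[Theorem~7.14]{ik}}]\label{thm:sieve}
A subset of $[N]$ that avoids $\omega(q)<q$ residue classes modulo each prime $q$ has at most $2N/L$ elements, where $L$ is the sum of $\prod_{q\mid t}\frac{\omega(q)}{q-\omega(q)}$ over the square-free $t\le\sqrt N$.
\end{theorem}

\subsection{Typical members of a family}

From now on $n$ is sufficiently large, $\ell=\lceil\log n\rceil$, and $\Fcal$ is a non-empty family of subsets of $[n]$. Given $W\in\Fcal$ and $X,Y\subseteq[n]$, put
\[
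\Fcal_X=\{V\in\Fcal\colon V\cap X=W\cap X\},\qquad
f(X)=\frac1{\ell^5}\log\frac{\#\Fcal}{\#\Fcal_X},
\]
and $f(X\mid Y)=f(X\cup Y)-f(Y)$. The function $f$ is monotone, with $f(\varnothing)=0$ and $f([n])=\ell^{-5}\log\#\Fcal$. It measures how much is learnt about $W$ by inspecting $X$.

Call a subset of $[n]$ \emph{simple} if it is a union of at most $\ell^3$ intervals. The next lemma is a standard pointwise form of the submodularity of entropy.

\begin{lemma}\label{lem:typical}
There exists $W\in\Fcal$ such that
\begin{align}
f(X\mid Z)&\le f(X\mid Y)+1&&\text{for all simple $X,Y,Z$ with $Y\subseteq Z$},\label{eq:sub}\\
f(J)&\le1+\#(W\cap J)&&\text{for all intervals $J\subseteq[n]$}.\label{eq:size}
\end{align}
\end{lemma}
\begin{proof}
Choose $W$ uniformly at random, and fix $X,Y,Z$. Let $p_Y$ be the conditional probability of the observed value of $W\cap X$ given $W\cap Y$, and define $p_Z$ likewise. Then \eqref{eq:sub} fails exactly when $p_Y/p_Z>2^{\ell^5}$. Given $W\cap Z$, the expectation of $p_Y/p_Z$ is the sum of $p_Y$ over the values of $W\cap X$ that remain possible, and so is at most $1$. By Markov's inequality, \eqref{eq:sub} fails with probability at most $2^{-\ell^5}$. There are at most $(n+1)^{6\ell^3}\le2^{9\ell^4}$ triples.

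Next fix $J$ and $k$. At most $2^{k\ell}$ values of $W\cap J$ have $k$ elements, and each one that violates \eqref{eq:size} has probability below $2^{-(k+1)\ell^5}$. Together they have probability at most $2^{-\ell^5}$. There are at most $2^{4\ell}$ pairs $(J,k)$. A union bound completes the proof.
\end{proof}

We fix such a $W$. Every set to which we apply \eqref{eq:sub} will be a union of $O(\ell^2)$ intervals, and hence simple. For such sets, telescoping gives
\begin{equation}\label{eq:add}
f(X_1\cup\dots\cup X_t\mid Y)\le\sum_{i=1}^t\big(f(X_i\mid Y)+1\big).
\end{equation}
By \eqref{eq:sub} and \eqref{eq:size}, adding one point to such a set increases $f$ by at most $3$.

\begin{lemma}\label{lem:plant}
Suppose $t\le n$ and $f(X_i\mid Z)\ge1$ for $1\le i\le t$. Then there is $V\in\Fcal$ such that $V\sd W$ avoids $Z$ and meets every $X_i$.
\end{lemma}
\begin{proof}
A uniformly random $V\in\Fcal_Z$ agrees with $W$ on $X_i$ with probability $2^{-\ell^5f(X_i\mid Z)}<1/n$.
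\end{proof}

\section{Undecidability via arbitrary permutations}\label{sec:codes}

A \emph{code} over $\Fcal$ consists of five members $W,V_0,V_1,V_2,V_3$ of $\Fcal$, a point $z\in[n]$, and an interval $J\subseteq[n]$. Its \emph{core} is
\[
U=\big\{y\in J\colon (V_0\sd W)\cap B(y,|y-z|/10)=\varnothing\big\}.
\]
For $i=1,2,3$ let $D_i=(V_i\sd W)\cap U$. A \emph{slot} is a point $p\in D_1\cup D_2$ such that either $p$ is the least element of $D_1\cup D_2$, or exactly one of $p$ and its predecessor in $D_1\cup D_2$ belongs to $D_1$. The \emph{label} $\lambda(p)$ is the least $t\ge0$ with $p+t\in D_3$, or $0$ if there is none.

The code \emph{realises} a permutation $\sigma$ of $\{1,\dots,m\}$ if it has exactly $m$ slots $p_1<\dots<p_m$ and $\lambda(p_a)<\lambda(p_b)\Leftrightarrow\sigma(a)<\sigma(b)$.

Suppose $\Fcal$ consists of traces of $\varphi$ on $[n]$. A code is then given by a fixed number of parameters, one of which is $n$, and its slots and labels are defined by fixed formulas of $\Mb$. The same holds for traces on $[n]^d$, which we identify with $[n^d]$ via base-$n$ expansions. Indeed, comparison and addition of numbers with boundedly many base-$n$ digits are definable in Presburger arithmetic, with $n$ as a parameter.

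\begin{lemma}\label{lem:undec}
Suppose that every permutation is realised, for some $n$, by a code over the traces of $\varphi$ on $[n]^d$. Then the first-order theory of $\Mb$ is undecidable.
\end{lemma}
\begin{proof}
Take any code and a further parameter $b$. Call the slots $p\le b$ \emph{marks}. The \emph{value} of a slot $p>b$ is the mark with the largest label below $\lambda(p)$. Ties are broken in favour of the least mark, and the value is $\bot$ if there is no such mark. Draw an edge from a mark $v$ to a mark $v'$ when three consecutive slots beyond $b$ have the values $\bot,v,v'$. Fixed formulas thus define a finite directed graph from every choice of parameters.

Every directed graph on $\{1,\dots,r\}$ arises in this way. List its edges $(v,v')$ as triples $0,v,v'$, obtaining a sequence $t_1,\dots,t_k$. Take a code whose labels are ordered like
\[
1,\ \dots,\ r,\ t_1+\tfrac1{k+1},\ \dots,\ t_k+\tfrac k{k+1},
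\]
and let $b$ be its $r$th slot.

Hence a sentence about directed graphs has a finite model if and only if some parameters define a non-empty graph satisfying it. The latter is expressed by an effectively computable sentence of $\Mb$, and Trakhtenbrot's theorem applies.
\end{proof}

We next show how to build codes, with $W$ as in \Cref{lem:typical}. Fix $V_0,z,J$ such that $U$ is a union of at most $32\ell^2$ intervals. Fix also subintervals $J_1<\dots<J_m$ of $J$ with $m\le\ell$, called \emph{blocks}. A non-empty interval $A\subseteq J_a$ is \emph{live} if
\[
f\big(U\cap A\ \big|\ U\setminus\{y\in J_a\colon y\ge\min A\}\big)\ge2.
\]

\begin{lemma}\label{lem:select}
Let $R\subseteq\{1,\dots,m\}$, and let $A_a\subseteq J_a$ be live for each $a\in R$. Then there is $V\in\Fcal$ such that $D=(V\sd W)\cap U$ is contained in $\bigcup_{a\in R}J_a$, and $\min(D\cap J_a)\in A_a$ for all $a\in R$.
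\end{lemma}
\begin{proof}
Let $Z=U\setminus\bigcup_{a\in R}\{y\in J_a\colon y\ge\min A_a\}$. By \eqref{eq:sub}, $f(U\cap A_a\mid Z)\ge1$ for all $a\in R$. Apply \Cref{lem:plant}.
\end{proof}

A \emph{distance} of a pair of intervals $A<A'$ is a number $q-p$ with $p\in A$ and $q\in A'$.

\begin{lemma}\label{lem:decode}
Suppose each $J_a$ contains live intervals $A_a<A_a'$. Suppose further that whenever $\sigma(a)<\sigma(b)$, all distances of $(A_a,A_a')$ are smaller than all distances of $(A_b,A_b')$. Then some code realises $\sigma$.
\end{lemma}
\begin{proof}
Apply \Cref{lem:select} three times. Obtain $V_1$ from the $A_a$ with $a$ odd, $V_2$ from the $A_a$ with $a$ even, and $V_3$ from all the $A_a'$. There is then exactly one slot in each block and none elsewhere. The slot of $J_a$ lies in $A_a$, and the next point of $D_3$ lies in $A_a'$. Its label is therefore a distance of $(A_a,A_a')$.
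\end{proof}

\begin{lemma}\label{lem:pairs}
Among any $2^{k+2}-2$ adjacent non-empty intervals in $[n]$ there are $k$ pairs with the following property. The distances of the $i$th pair lie strictly between integers $d_i$ and $e_i$, where $1\le d_i<e_i\le n$ and $e_{i+1}\le d_i/2$.
\end{lemma}
\begin{proof}
Pair the first interval with the last. Let $e_1$ be the total length of all the intervals, and $d_1$ that of the unpaired ones. The unpaired ones form two runs of $2^{k+1}-2$ adjacent intervals, one of which has total length at most $d_1/2$. Continue with that run.
\end{proof}

\section{Independent blocks}\label{sec:blocks}

This section contains the main construction.

\begin{proposition}\label{prop:blocks}
Let $1\le M\le\ell$ and $\theta\ge1$, and suppose $f([n])\ge\theta\ell^{12M}$. Then there are $V_0,z,J$ and blocks $J_1<\dots<J_M$ such that the core $U$ is a union of at most $32\ell^2$ intervals and
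\[
f(U\cap J_a\mid U\setminus J_a)\ge\theta\qquad\text{for all }a.
\]
Each block contains at least $(\theta-2)/5$ adjacent live intervals.
\end{proposition}

We first find two nearby intervals, neither of which determines the other.

\begin{lemma}\label{lem:split}
Let $Z\subseteq[n]$ be a union of at most $34\ell^2$ intervals, let $T\subseteq[n]$ be an interval, and suppose $f(T\mid Z)\ge\tau\ge\ell^6$. Then there are intervals $X,S,S^+\subseteq T$, with $S$ disjoint from $X$, such that
\begin{itemize}
\item[(a)] $f(S\mid Z\cup X)\ge\tau/\ell^3$ and $f(X\mid Z\cup S^+)\ge\tau/\ell^3$;
\item[(b)] $B(y,|y-z|/10)\subseteq S^+$ for all $y\in S$ and $z\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $g(Y)=f(Y\mid Z)$. Sort the points of $T$ by the nearer end of $T$, and by the $i$ for which their distance to $\intg\setminus T$ lies in $[2^i,2^{i+1})$. This partitions $T$ into at most $2\ell$ intervals. The one with index $i$ has at most $2^i$ points, so it is a ball whose double lies in $T$. By \eqref{eq:add}, one of these balls $Y_0=B(x_0,r_0)$ has $g(Y_0)\ge\tau/(3\ell)$.

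Put $r_i=2^{-i}r_0$ and $Y_i=B(x_i,r_i)$, where $x_{i+1}$ is chosen to maximise $g(B(x,r_{i+1}))$ subject to $|x-x_i|\le r_i$. The doubles of the $Y_i$ are nested, so they all lie in $T$. The ball $Y_\ell$ has at most one point, so $g(Y_\ell)\le3$. Hence for some $i<\ell$,
\[
g(Y_i)-g(Y_{i+1})\ge\tau/(4\ell^2).
\]
Let $X=Y_{i+1}$ and $r=r_{i+1}$. By monotonicity, $f(Y_i\mid Z\cup X)\ge\tau/(4\ell^2)$.

The ball $Y_i=B(x_i,2r)$ is covered by four balls $B(s,r/2)$ with $|s-x_i|\le3r/2$. By \eqref{eq:add}, one of them satisfies $f(B(s,r/2)\mid Z\cup X)\ge\tau/\ell^3$. Put $S=B(s,r/2)\setminus X$ and $S^+=B(s,r)$. The set $S$ is an interval because $X$ has the larger radius, and $S^+$ lies in the double of $Y_i$. The first half of (a) holds.

The choice of $x_{i+1}$ gives $g(S^+)\le g(X)$. Therefore
\[
f(X\mid Z\cup S^+)=g(X\cup S^+)-g(S^+)\ge g(X\cup S)-g(X)=f(S\mid Z\cup X),
\]
which is the second half of (a).

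Finally, for $y\in S$ and $z\in X$ we have $|y-z|\le r/2+3r/2+2r+r=5r$. Hence $B(y,|y-z|/10)\subseteq B(s,r)$, proving (b).
\end{proof}

\begin{proof}[Proof of \Cref{prop:blocks}]
Put $\theta_a=\theta\ell^{6(2M+1-a)}$. We construct intervals $[n]=X_0\supseteq\dots\supseteq X_{2M}$ and sets $\varnothing=Z_0\subseteq\dots\subseteq Z_{2M}$ satisfying
\begin{equation}\label{eq:inv}
f(X_a\mid Z_a)\ge\theta_{a+1}.
\end{equation}
For $a=0$ this is the hypothesis. We call $X_{a-1}\setminus X_a$ the $a$th \emph{shell}.

\paragraph*{Stage $a$, for $1\le a\le2M$}
Let $T$ be the shortest initial segment of $X_{a-1}$ with $f(T\mid Z_{a-1})\ge\theta_a$. Then $f(T\mid Z_{a-1})\le\theta_a+3$. Apply \Cref{lem:split} to $Z_{a-1}$, $T$ and $\tau=\theta_a$ to obtain $X_a,S_a,S_a^+\subseteq T$.

Cut the $a$th shell into \emph{pieces}. A piece consists of the points of the shell on one side of $X_a$ whose distance to $X_a$ lies in $[1.1^j,1.1^{j+1})$, for some $j\ge0$. There are at most $16\ell$ pieces, and each piece $Q$ is an interval satisfying
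\begin{equation}\label{eq:piece}
Q\subseteq B(y,|y-z|/10)\qquad\text{for all }y\in Q\text{ and }z\in X_a.
\end{equation}

Start with $Z=Z_{a-1}\cup S_a^+$. As long as some piece $Q\not\subseteq Z$ of this shell has $f(Q\mid Z)\le\theta_a/\ell^5$, add it to $Z$. Let $Z_a$ be the result. It is a union of at most $a(16\ell+1)\le34\ell^2$ intervals.

The added pieces increase $f(Z)$ by at most $16\theta_a/\ell^4$ in total. By \Cref{lem:split}(a) and monotonicity,
\[
f(X_a\mid Z_a)\ge\theta_a/\ell^3-16\theta_a/\ell^4\ge\theta_{a+1},
\]
which is \eqref{eq:inv}. Since $S_a^+\subseteq T$, we also have
\begin{equation}\label{eq:cost}
f(Z_a)-f(Z_{a-1})\le\theta_a+3+16\theta_a/\ell^4\le2\theta_a.
\end{equation}

\paragraph*{The mask}
Call a piece $Q$ of the $a$th shell \emph{heavy} if $Q\not\subseteq Z_a$. In that case $f(Q\mid Z_a)>\theta_a/\ell^5$. The later stages are too cheap to change this much: by \eqref{eq:cost}, $f(Z_{2M})-f(Z_a)\le4\theta_a/\ell^6$. Thus
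\[
f(Q\mid Z_{2M})\ge\theta_a/\ell^5-4\theta_a/\ell^6\ge1.
\]
There are at most $32\ell^2$ pieces in all. By \Cref{lem:plant}, there is $V_0\in\Fcal$ such that $V_0\sd W$ avoids $Z_{2M}$ and meets every heavy piece.

\paragraph*{The core}
Pick $z\in X_{2M}$. At least $M$ of the intervals $S_a$ lie on the same side of $X_{2M}$. Let $J$ be the part of $[n]\setminus X_{2M}$ on that side. The core $U$ has three properties.
\begin{enumerate}
\item By \eqref{eq:piece}, $U$ avoids every heavy piece. So the part of $U$ in the $a$th shell is contained in $Z_a$.
\item If $S_a\subseteq J$, then $S_a\subseteq U$. This follows from \Cref{lem:split}(b), as $S_a^+\subseteq Z_{2M}$.
\item $U$ meets each piece in an interval, and so is a union of at most $32\ell^2$ intervals. Indeed, let $y_1<y<y_2$ lie in one piece, and consider the three balls that decide their membership in $U$. Those around $y_1$ and $y_2$ overlap by \eqref{eq:piece}. They cover the one around $y$, because $y\pm|y-z|/10$ increases with $y$.
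\end{enumerate}

Suppose $S_a\subseteq J$, and let $I$ be the intersection of $J$ with the $a$th shell. By property 1, $U\setminus I\subseteq Z_{a-1}\cup X_a$. Property 2, \eqref{eq:sub} and \Cref{lem:split}(a) now give
\[
f(U\cap I\mid U\setminus I)\ge f(S_a\mid U\setminus I)\ge f(S_a\mid Z_{a-1}\cup X_a)-1\ge\theta_a/\ell^3-1\ge\theta.
\]
We take $M$ of these intervals $I$ as the blocks.

For the last assertion, consider $f(U\setminus\{y\in I\colon y\ge x\})$ as $x$ moves across a block $I$. It increases by at least $\theta$ in total, in steps of at most $3$. Repeatedly cut off the shortest live initial segment of what remains of $I$. Each such segment accounts for an increase of less than $5$, and the final remainder for less than $2$.
\end{proof}

\section{Proof of \Cref{thm:main,thm:elementary}}

\begin{proposition}\label{prop:dense}
For every permutation $\sigma$ there is $K$ with the following property. If $n$ is sufficiently large and $\log\log\#\Fcal\ge K\sqrt{\ell\log\ell}$, then some code over $\Fcal$ realises $\sigma$.
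\end{proposition}
\begin{proof}
Take $K=31\sqrt{c_\sigma}$ and write $h=\log\log\#\Fcal$, so that $h\le\ell$. Put
\[
k=\lfloor h/3\rfloor,\qquad M=\lfloor h/(24\log\ell)\rfloor,\qquad\theta=5\cdot2^{k+2}.
\]
Then $\theta\ell^{12M}\le20\cdot2^{5h/6}\le2^h/\ell^5=f([n])$. By \Cref{prop:blocks} and \Cref{lem:pairs}, there are $M$ blocks, each containing $k$ pairs of live intervals as in \Cref{lem:pairs}. The total number of pairs is
\begin{equation}\label{eq:many}
Mk\ge\frac{h^2}{100\log\ell}\ge\frac{K^2\ell}{100}>9c_\sigma\ell.
\end{equation}

Associate with a pair whose distances lie between $d$ and $e$ the real interval $[\log d,\log e+1)$. Within one block these real intervals are disjoint. Define $i\ge0$ by the condition that the length of this real interval lies in $[2^i,2^{i+1})$. Then $i\le\log(\ell+1)$. The \emph{column} of the pair is $j=\lfloor2^{-i}\log d\rfloor$, and its \emph{class} is $(i,j\bmod3)$.

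For each class, form the matrix with a one in position $(a,j)$ when $J_a$ contains a pair of that class with column $j$. It has $M$ rows and at most $\ell/2^i+1$ columns. By disjointness, different pairs give different ones.

If no matrix contained the pattern $\sigma$, then \Cref{thm:mt} would give
\[
Mk\le3c_\sigma\sum_{0\le i\le\log(\ell+1)}\big(M+\ell/2^i+1\big)\le3c_\sigma\big((M+1)(\log\ell+2)+2\ell\big)\le9c_\sigma\ell,
\]
contradicting \eqref{eq:many}. So there are pairs of one class, lying in $m$ different blocks, whose columns are ordered as $\sigma$ prescribes.

Consider two of them, with columns $j<j'$ and distance bounds $d<e$ and $d'<e'$. Then $j'\ge j+3$, and
\[
\log e<\log d+2^{i+1}<(j+3)2^i\le\log d'.
\]
All distances of the first pair are therefore smaller than all distances of the second. \Cref{lem:decode}, applied to these $m$ blocks, completes the proof.
\end{proof}

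\begin{proof}[Proof of \Cref{thm:main}]
Suppose no $C$ works for $\varphi$. Let $\Fcal$ be the family of traces on $[n]^d$, viewed as subsets of $[n^d]$. Passing from $n$ to $n^d$ changes $\sqrt{\ell\log\ell}$ by a bounded factor. So for every $K$, the hypothesis of \Cref{prop:dense} holds for infinitely many $n$. Every permutation is thus realised, and the theory is undecidable by \Cref{lem:undec}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:elementary}]
A code defines a finite binary word whose positions are the slots. The letter at a slot $p$ is $1$ when $D_3$ has a point $q\ge p$ such that no slot lies in $(p,q]$.

Suppose no $C$ works for $\varphi$, and fix $m\ge1$. For some large $n$ the family $\Fcal$ of traces satisfies $\log\#\Fcal\ge\ell^{12m+6}$. \Cref{prop:blocks} with $M=m$ and $\theta=12$ gives $m$ blocks, each containing live intervals $A_a<A_a'$.

Given a word $b_1\cdots b_m$, choose $V_1,V_2$ as in \Cref{lem:decode}. Obtain $V_3$ by applying \Cref{lem:select} to the $A_a'$ with $b_a=1$. The resulting code defines $b_1\cdots b_m$.

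Hence a first-order sentence holds in some non-empty finite word if and only if it holds in a non-empty word defined by a code. This is a polynomial-time reduction to the theory of $\Mb$. By Stockmeyer's theorem, that theory is not elementary.
\end{proof}

\section{Undecidability results for sifted sets}

Sifted sets have many sparse patterns. For these the blocks can be found without a mask, and a much smaller count suffices.

\begin{proposition}\label{prop:sparse}
For every permutation $\sigma$ there is $K$ with the following property. Let $n$ be sufficiently large and $s\ge\ell^K$. If $\Fcal$ consists of at least $2^s$ sets, each with at most $s$ elements, then some code over $\Fcal$ realises $\sigma$.
\end{proposition}
\begin{proof}
Let $\sigma$ permute $\{1,\dots,m\}$. Going from left to right, cut from $[n]$ the shortest intervals $A$ with $f(A\mid[\min A])\ge5$, and call them \emph{atoms}. Each has $f(A\mid[\min A])<8$, while $f([n])\ge s/\ell^5$.

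Group the atoms into \emph{clusters} of $2^{m+2}-2$ adjacent atoms. \Cref{lem:pairs} gives $m$ pairs in each cluster. The \emph{type} of the cluster is $(\lfloor\log d_i\rfloor)_{i=1}^m$. There are at most $\ell^m$ types, so we can find $N\ge s/\ell^{m+6}$ clusters $C_1<\dots<C_N$ of one type $(\tau_i)_{i=1}^m$. In all of these, the distances of the $i$th pair exceed $2^{\tau_i}$, and those of the $(i+1)$st pair are below $2^{\tau_i}$.

Put $\Lambda=\ell^{m+7}$ and $t_a=(3\Lambda)^{m-a}$ for $1\le a\le m$. Take $K$ so large that $N\ge2t_1$. Let $R(j,t)$ be the smallest interval containing $C_{j-t+1},\dots,C_j$. For fixed $t$, each point lies in at most $t$ of these intervals. Hence $\#(W\cap R(j,t))>t\Lambda$ for at most $s/\Lambda\le N/\ell$ values of $j$. By \eqref{eq:size}, we can choose $j\ge t_1$ such that the intervals $R_a=R(j,t_a)$ satisfy
\[
f(R_a)\le t_a\Lambda+1\qquad(1\le a\le m).
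\]
Let $R_{m+1}=\varnothing$. We claim that $R_a\setminus R_{a+1}$ contains one of the clusters $C_1,\dots,C_N$ in which every atom $A$ satisfies
\begin{equation}\label{eq:good}
f(A\mid[\min A]\cup R_{a+1})\ge3.
\end{equation}

For $a=m$ this is clear. For $a<m$, let $\gamma(x)=f(R_{a+1}\mid[x])$. For an atom $A=[x']\setminus[x]$, the left side of \eqref{eq:good} equals $f(A\mid[x])+\gamma(x')-\gamma(x)$. So $\gamma$ drops by more than $2$ across each atom that violates \eqref{eq:good}. By \eqref{eq:sub}, it rises by at most $1$ before the first such atom and between consecutive ones. As $\gamma\ge0$, there are at most $\gamma(0)\le t_{a+1}\Lambda+1$ such atoms. This is fewer than the $t_a-t_{a+1}$ clusters available, which proves the claim.

Let $A_a<A_a'$ be pair number $m+1-\sigma(a)$ of the cluster found for $a$. Let $J_a$ start at $\min A_a$ and end just before $A_{a+1}$, or at $\max R_m$ if $a=m$. Take $J=J_1\cup\dots\cup J_m$, $V_0=W$, and any $z$, so that $U=J$. The blocks after $J_a$ lie in $R_{a+1}$. Hence $A_a$ and $A_a'$ are live, by \eqref{eq:good} and \eqref{eq:sub}. Now apply \Cref{lem:decode}.
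\end{proof}

\begin{proof}[Proof of \Cref{thm:sifted}]
Suppose the conclusion fails, and fix $0<c<1/4$. There are arbitrarily large $N$ for which $\delta=\#(P\cap[N])/N$ exceeds $\exp(-(\log N)^c)$. Put
\[
s=\big\lfloor\tfrac12\sqrt{\log N}\big\rfloor,\qquad n=\lceil4s/\delta\rceil,\qquad y=2^{(\log N)^{1/3}},\qquad y'=2^{\sqrt{\log N}}.
\]
Let $\Qcal'=\Qcal\cap(y,y']$ and $\Sigma=\sum_{q\in\Qcal'}1/q$. The range $(y,y']$ contains unboundedly many disjoint ranges of the form $(v,v^2]$ as $N$ grows. So for large $N$ we have $\Sigma\ge5$, and also $n<y$.

A \emph{run} is a set of $s$ consecutive elements of $P\cap[N]$. There are at least $\delta N-s$ runs, and their diameters sum to at most $sN$. Discard the runs of diameter at least $n$; there are at most $\delta N/4$ of them. Discard also the runs that meet the distinguished residue class of some $q\in\Qcal'$; there are at most $s(y'+2N/y)=o(\delta N)$ of them. At least $\delta N/2$ runs remain. Each has the form $x+E$, where $0\in E\subseteq[n]$ and $\#E=s$.

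For a given $E$, the number $x$ avoids $s$ residue classes modulo each $q\in\Qcal'$. A product of $s$ distinct primes from $\Qcal'$ is at most $\sqrt N$. In \Cref{thm:sieve} we therefore have
\[
L\ge\frac{s^s}{s!}\Big(\Sigma-\frac sy\Big)^s\ge4^s.
\]
So each $E$ occurs at most $2N/4^s$ times, and at least $\delta4^s/4\ge2^s$ different sets $E$ occur. All of them are traces on $[n]$ of the formula
\[
\varphi(x_1,x_2,w)\coloneqq w\le x_2\land P(x_1+w).
\]

Finally, $\ell\le3(\log N)^c$, so $s\ge\ell^{1/(3c)}$ for large $N$. Since $c$ is arbitrarily small and $n\to\infty$ with $N$, \Cref{prop:sparse} shows that every permutation is realised. By \Cref{lem:undec}, the theory is undecidable.
\end{proof}

\section{Discussion}

No fixed polynomial bounds the factor complexity of all decidable predicates.

\begin{example}\label{ex:poly}
Fix $k\ge1$. For a $k$-element set $E\subseteq\nat$, let $e(E)=\sum_{x\in E}2^x$, and put $P_k=\bigcup_E(2^{e(E)}+E)$. This predicate is definable in $\langle\nat;0,1,<,+,n\mapsto2^n\rangle$, so its additive theory is decidable~\cite{semenov}. The sets $2^{e(E)}+E$ lie in the pairwise disjoint ranges $[2^{e(E)},2^{e(E)+1})$. If $n/2\le\max E<n$, the factor of length $n$ starting at $2^{e(E)}$ is the characteristic word of $E$. Hence $P_k$ has factor complexity $\Omega(n^k)$.
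\end{example}

A gap remains between these examples and \Cref{thm:main}. The square root in our bound comes from multiplying the number of blocks by the number of distances in each. One could hope to do better by applying \Cref{prop:blocks} again inside every block. This would need a separate centre $z$ for each block, and we do not know how to define all these centres from boundedly many parameters.

\begin{problem}
Does every predicate $P$ for which $\langle\nat;0,1,<,+,P\rangle$ has a decidable first-order theory have polynomially bounded factor complexity?
\end{problem}

By \Cref{thm:elementary}, a decidable predicate whose factor complexity is not quasi-polynomially bounded would have a non-elementary theory.

Our codes use addition to superpose several traces and to compare distances. They therefore say nothing about the structures $\langle\nat;0,1,<,u\rangle$ of~\cite{kno}.

\begin{problem}
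Is there a lower bound on the number of order patterns of $u$, substantially smaller than $n!$, that forces the first-order theory of $\langle\nat;0,1,<,u\rangle$ to be undecidable?
\end{problem}

\end{document}
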